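\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{examplecont}{Example \ref{ex:cantor} (cont'd)}

\newcommand{\Qm}{\mathbb{Q}}
\newcommand{\Nm}{\mathbb{N}}
\newcommand{\Can}{\mathcal{C}}
\newcommand{\Tm}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\title{\LARGE\bf Rational Games on the Square\\ Are Universal and Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study zero-sum games on the square whose payoff is a rational function without poles. Gross showed that the Cantor measure can be the only optimal strategy of such a game. We show that, on a subinterval, every probability measure occurs, and that this happens in bounded degree. There is one rational game, with a two-parameter polynomial perturbation, whose sets of optimal strategies conditioned on a fixed interval run through all pairs of nonempty closed convex sets of probability measures. As a consequence, no algorithm decides whether a rational game with integer coefficients has value zero, a finitely supported equilibrium, or a unique equilibrium. Finite supports obey no computable bound, and there is a symmetric rational game with integer coefficients in which no optimal strategy is computable. A one-sided version of the theorem holds for continuous piecewise affine payoffs.
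\end{abstract}

\section{Introduction}

Zero-sum games on a square with polynomial payoffs have been well understood since the work of Dresher, Karlin, and Shapley \cite{dks}. Both players have finitely supported optimal strategies, the degree bounds the size of the supports, and a solution can be found by semidefinite programming \cite{parrilo}. Stein, Ozdaglar, and Parrilo \cite{sop} extended the support bounds to nonzero-sum separable games, expressed them through a notion of rank, and proved that only separable games have finite rank. The simplest way to cross this boundary is to allow division. Gross \cite{gross} found a rational payoff, continuous on the closed square, for which the Cantor measure is the only optimal strategy. But the Cantor measure is a simple object, which can be sampled by tossing coins. The example leaves room for a theory of rational games in which the optimal strategies belong to a manageable class and can be computed from the finitely many coefficients of the payoff.

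This paper shows that there is no such theory. Our main contribution is a \emph{universality theorem}. We construct a rational function $R$, a polynomial $Q$, and an interval $I$ with the following property. Given any two probability measures on $I$, there are real numbers $s,t$ for which the game
\[
R(x,y)+sQ(x,y)-tQ(y,x)
\]
has exactly one Nash equilibrium, and the two equilibrium strategies conditioned on $I$ are the given measures. More generally, any two nonempty closed convex sets of measures are obtained in this way from the sets of optimal strategies. If the sets are described by programs, then $s$ and $t$ are rational and can be computed from the programs.

Our second group of results concerns computation. It is undecidable whether a rational game has value zero, whether it has a finitely supported equilibrium, and whether its equilibrium is unique. When finitely supported equilibria exist, no computable function of the payoff bounds their size. There is a single symmetric game with integer coefficients that has no computable optimal strategy. All of this holds with the degree and the denominator fixed. We also show that the value problem is undecidable for continuous piecewise affine payoffs. Thus exact solvability is lost if either division or taking maxima is added to the operations which generate polynomial games.

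The proof views optimality as a system of linear equations between measures. We first show that one finite system, in finitely many unknown nonnegative measures, can describe every closed convex set. It compares a measure with atomic approximations at infinitely many scales, and runs a counter machine on the atoms. The remaining difficulty is that a player has only one mixed strategy on one interval, and an analytic payoff cannot treat different parts of that interval separately. We overcome this by storing many measures in one with the help of Chebyshev polynomials.

Several lines of earlier work are relevant. The closest is that of Glicksberg and Gross. They proved that every pair of measures is the unique solution of some game with \emph{continuous} payoff \cite{gg620}, and that every nonempty closed convex set is the optimal set of one player in such a game \cite{gg889}; see also \cite{karlin}. A continuous payoff has infinitely many degrees of freedom with which to describe the target, whereas our games have two. We borrow two ideas from this literature: summing a geometric series of moment conditions to obtain a rational payoff \cite{gross}, and using analyticity to deduce uniqueness from an opposing strategy of infinite support \cite{gg538,karlin}.

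On the computational side, there are convergent methods for multivariate polynomial games \cite{ll} and for general continuous games \cite{ahkk}. Peng and Peng \cite{pp} recently showed that the existence of equilibria in continuous games is equivalent to weak K\"onig's lemma, already for symmetric zero-sum games with entire payoffs. Those payoffs are again specified by infinitely many coefficients. Undecidability is known for games whose moves are unbounded integers \cite{rabin,jones} and for multiplayer games of infinite duration \cite{uw}. We know of no earlier result of this kind for a one-shot game on a compact square with a rational payoff. Bolte, Gaubert, and Vigeral \cite{bgv} showed that the values of a semialgebraic family of games need not be semialgebraic, and asked whether Shapley operators are always definable in some larger o-minimal structure. Our theorem gives a negative answer with rational payoffs and polynomial transitions.

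In form, the main theorem resembles Datta's universality theorem for finite games \cite{datta} and Hochman's simulation theorem in symbolic dynamics \cite{hochman}, although we use neither. The encoding of counters by prime powers is due to Minsky \cite{minsky}. The fact that the numbers $2^a3^b$ become dense on a logarithmic scale is familiar from Furstenberg's work \cite{furstenberg}.

Section \ref{sec:basic} gives the definitions and states the universality theorem. Section \ref{sec:system} constructs the system of equations, and Section \ref{sec:games} turns it into a game. The consequences for computation are derived in Section \ref{sec:comp}, which is followed by conclusions and open questions.

\section{Basic Theory of Rational Games}
\label{sec:basic}

A \emph{measure} is a finite signed Borel measure on the line with compact support. We write $|\lambda|=\int d\lambda$ for its total mass, $f\lambda$ for its product with a function $f$, and $\varphi_*\lambda$ for its image under a map $\varphi$. Maps are often named by their formulas, as in $(x/4)_*\lambda$. The unit mass at $x$ is $\delta_x$. The set of probability measures on $[0,1]$ is denoted by $\Delta$, and all sets of measures carry the weak* topology.

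\begin{definition}
A \textbf{rational game} is given by a quotient $K(x,y)$ of real polynomials whose denominator has no zero on $[-1,1]^2$. Player $1$ chooses $x\in[-1,1]$, player $2$ chooses $y\in[-1,1]$, and player $2$ pays $K(x,y)$ to player $1$. The payoff is extended to mixed strategies by integration. The game is \textbf{symmetric} if $K(x,y)=-K(y,x)$.
\end{definition}

We use the following standard facts (see \cite{karlin}).

\begin{proposition}
\label{prop:standard}
\mbox{}
\begin{itemize}
\item[(a)] A zero-sum game with continuous payoff $K$ on a square has a value $\val K$ and optimal strategies. Its Nash equilibria are the pairs $(\mu,\nu)$ of optimal strategies. For such a pair, $K(\mu,\cdot)$ equals the value on the support of $\nu$, and $K(\cdot,\nu)$ equals the value on the support of $\mu$.
\item[(b)] In a rational game, $K(\mu,\cdot)$ and $K(\cdot,\nu)$ are analytic near $[-1,1]$. Each is therefore constant or takes every value at only finitely many points of $[-1,1]$.
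\item[(c)] A measure is determined by its moments.
\end{itemize}
\end{proposition}

\begin{example}
\label{ex:cantor}
Here is a one-sided variant of Gross's game. Let $\varphi_\pm(x)=(x\pm2)/3$ and
\[
K(x,y)=\sum_{n\ge0}\frac{y^{2n+1}}{2^{n+1}}\bigl(2x^n-\varphi_+(x)^n-\varphi_-(x)^n\bigr)
=\frac{2y}{2-xy^2}-\frac{y}{2-\varphi_+(x)y^2}-\frac{y}{2-\varphi_-(x)y^2}.
\]
Since $K$ is odd in $y$, its value is at most zero, and $\mu$ guarantees zero exactly when $K(\mu,\cdot)\equiv0$. Comparing coefficients, this says that $2\mu=(\varphi_+)_*\mu+(\varphi_-)_*\mu$. So the only optimal strategy of player $1$ is the Cantor measure on $[-1,1]$.
\end{example}

To state the main theorem we label closed convex subsets of $\Delta$ by real numbers. A \textbf{polygonal function} is a continuous piecewise affine function on a compact interval whose graph has finitely many vertices, all rational. Fix a standard numbering of the programs which may consult an infinite binary oracle. We read the output of a program as a finite or infinite list of polygonal functions on $[0,1]$. Let $\Can$ be the Cantor set of numbers $t=\sum_{i\ge1}2\omega_i3^{-i}$ with $\omega_i\in\{0,1\}$, and call the $\omega_i$ the digits of $t$.

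\begin{definition}
For $t\in\Can\setminus\{0\}$, write the sequence of digits as $0^e1\omega'$ and put
\[
S_t=\Bigl\{\sigma\in\Delta:\ \int f\,d\sigma\ge0\text{ for every $f$ printed by program $e$ with oracle }\omega'\Bigr\}.
\]
Put $S_0=\Delta$.
\end{definition}

Every closed convex set $S\subseteq\Delta$ is of the form $S_t$. Indeed, by strict separation and uniform approximation, $S$ is cut out by the countably many polygonal functions whose integrals are nonnegative on $S$, and a program can copy this list from its oracle. If program $e$ prints a defining list without using the oracle, then $S=S_t$ for the rational number
\[
t=t_e=2\cdot3^{-e-1}.
\]

For a closed interval $I$ with $\mu(I)>0$, let $\mu^I\in\Delta$ be the conditional distribution of $\mu$ on $I$, carried to $[0,1]$ by the increasing affine bijection.

\begin{theorem}[Universality]
\label{thm:main}
There are a symmetric rational game $R\in\Qm(x,y)$, a polynomial $Q\in\Qm[x,y]$, a closed interval $I\subset[-1,1]$ with rational endpoints, and a constant $c>0$ with the following property. Let $s,t\in\Can$ with $S_t\neq\emptyset$, and consider the game
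\[
K_{s,t}(x,y)=R(x,y)+sQ(x,y)-tQ(y,x).
\]
\begin{itemize}
\item[(a)] If $S_s\ne\emptyset$, the value is zero. Every optimal strategy has infinite support and gives mass $c$ to $I$. The map $\mu\mapsto\mu^I$ is an affine homeomorphism from the optimal strategies of player $1$ onto $S_s$, and from those of player $2$ onto $S_t$.
\item[(b)] If $S_s=\emptyset$, the value is negative, and every optimal strategy of either player has finite support.
\end{itemize}
Moreover, there are fixed polynomials $\pi_0,\pi_1\in\Qm[x]$ such that in case (a) every optimal strategy $\mu$ satisfies
\begin{equation}
\label{eq:moments}
\int x^n\,d\mu^I=\int\pi_0\pi_1^n\,d\mu\qquad(n\ge0).
\end{equation}
\end{theorem}

The proof occupies the next two sections. Call a probability measure \textbf{computable} if an algorithm computes any requested moment to any requested accuracy. By approximation with Bernstein polynomials, integrals of polygonal functions can then be computed as well.

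\begin{corollary}
For all $\sigma_1,\sigma_2\in\Delta$ there are $s,t$ such that $K_{s,t}$ has a unique Nash equilibrium $(\mu,\nu)$, and $\mu^I=\sigma_1$, $\nu^I=\sigma_2$. If $\sigma_1$ and $\sigma_2$ are computable, then $s$ and $t$ can be taken rational.
\end{corollary}

\begin{proof}
Choose $S_s=\{\sigma_1\}$ and $S_t=\{\sigma_2\}$. If $\sigma$ is computable, a program without oracle can list the polygonal $f$ with $\int f\,d\sigma>0$, and these cut out $\{\sigma\}$.
\end{proof}

\section{A Universal System of Equations}
\label{sec:system}

In this section we describe $S_t$ by finitely many linear equations between nonnegative measures. We first replace the inequalities defining $S_t$ by a list which does not depend on $t$. We then convert this list into inequalities on the atoms of a discrete measure, and finally have a counter machine check them.

\subsection{A fixed list of constraints}

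Let $W=[\frac12,1]$, $\iota_1(x)=(8+x)/16$, and $\iota_2(x)=(10+x)/16$. For measures $\sigma,\zeta$ on $[0,1]$ define a measure on $W$ by
\[
\eta(\sigma,\zeta)=\eta_0+(\tfrac32-x)_*\eta_0,\qquad\text{where }\eta_0=(\iota_1)_*\sigma+(\iota_2)_*\zeta .
\]
It is symmetric about $\frac34$.

\begin{lemma}
\label{lem:list}
There is a computably enumerable set $F$ of polygonal functions on $W$, containing $\pm(x-\frac34)$, such that for all $t\in\Can$ and $\sigma\in\Delta$,
\[
\sigma\in S_t\iff\int f\,d\eta(\sigma,\delta_t)\ge0\ \text{ for all }f\in F.
\]
\end{lemma}

\begin{proof}
For a binary word $w$ of length $j$, let $C_w$ be the interval of length $3^{-j}$ spanned by the points of $\Can$ whose digits begin with $w$. Enumerate the pairs $(w,f)$ such that $w=0^e1w'$ and program $e$ prints $f$ while reading only the initial segment $w'$ of its oracle. For each pair define $f_w$ on $W$ by
\[
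f_w(\iota_1(x))=f(x),\qquad f_w(\iota_2(x))=3^j\|f\|_\infty\dist(x,C_w),\qquad f_w=0\text{ on }[\tfrac34,1],
\]
and by affine interpolation on the two remaining gaps. Let $F$ consist of these functions and $\pm(x-\frac34)$. The last two integrate to zero by symmetry, and
\[
\int f_w\,d\eta(\sigma,\delta_t)=\int f\,d\sigma+3^j\|f\|_\infty\dist(t,C_w).
\]
If the digits of $t$ do not begin with $w$, then $\dist(t,C_w)\ge3^{-j}$ and the right side is nonnegative. If they do, the right side is $\int f\,d\sigma$, and $f$ is one of the functions defining $S_t$. Every such function arises in this way, because a finite computation reads finitely many digits.
\end{proof}

\subsection{Reading a measure through its discretizations}

Let $\Gamma=\{2^{-a}3^{-b}:a,b\in\Nm\}$, where $0\in\Nm$, and let $\Gamma_n=(4^n\Gamma)\cap[\frac13,1]$ for $n\ge0$. These finite grids contain $\frac13$, $\frac12$, and $1$, and they increase with $n$. Their union is dense in $[\frac13,1]$ because $\log_23$ is irrational, so their mesh tends to zero.

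For $\gamma\in\Gamma_n\cap W$, let $\gamma^-$ be its predecessor in $\Gamma_n$. Let $h_{n,\gamma}$ be the function on $W$ which is $1$ at $\gamma$, is $0$ at the other points of $\Gamma_n\cap W$, and is affine between grid points. For a measure $\eta$ on $W$ and a continuous function $\psi$ on $[\frac13,1]$, put
\[
\Lambda_n\eta=\sum_\gamma\Bigl(\int h_{n,\gamma}\,d\eta\Bigr)\delta_{\gamma^-},\qquad
\Lambda_n^*\psi=\sum_\gamma\psi(\gamma^-)h_{n,\gamma}.
\]
Thus $\int\psi\,d\Lambda_n\eta=\int\Lambda_n^*\psi\,d\eta$. The operator $\Lambda_n$ preserves mass and moves it to the left by at most twice the mesh. Consequently, on $W$,
\begin{equation}
\label{eq:round}
\Lambda_n^*1=1,\qquad\Lambda_n^*\psi\to\psi\text{ uniformly},\qquad\Lambda_n^*\psi\le\psi\text{ if $\psi$ is nondecreasing}.
\end{equation}

The intervals $4^{-n}[\frac13,1]$ are disjoint, and we call them \emph{windows}. We place either a copy or a discretization of $\eta$ in each window:
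\[
\Theta\eta=\sum_{n\ge0}8^{-n}(4^{-n}x)_*\eta,\qquad
\Lambda\eta=\sum_{n\ge0}8^{-n}(4^{-n}x)_*\Lambda_n\eta .
\]
Both measures have mass $\frac87|\eta|$, and $\Lambda\eta$ is concentrated on $\Gamma$. The next lemma ties them together by a single order relation.

\begin{lemma}
\label{lem:order}
Let $\eta,\eta'$ be nonnegative measures on $W$ with the same mass and the same first moment. Then $\eta=\eta'$ if and only if $\int\varphi\,d\Theta\eta\ge\int\varphi\,d\Lambda\eta'$ for every continuous nondecreasing $\varphi$ on $[0,1]$.
\end{lemma}

\begin{proof}
If $\eta=\eta'$, the inequality holds in each window by \eqref{eq:round}. For the converse, let $\psi$ be continuous and nondecreasing on $[\frac13,1]$, extended by constants on both sides. The function $\varphi(x)=\psi(4^nx)$ is constant on every window except the $n$th, and the two measures have equal mass in each window. Hence $\int\psi\,d\eta\ge\int\Lambda_n^*\psi\,d\eta'$, and in the limit $\int\psi\,d\eta\ge\int\psi\,d\eta'$. Given a polynomial $p$, apply this to $\psi=Lx\pm p$ with $L$ large. The first moments cancel, so $\int p\,d\eta=\int p\,d\eta'$.
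\end{proof}

For a finitely supported function $\ell:\Gamma\to\Qm$, let $\Lambda^*\ell$ be the function on $W$ with $\int\ell\,d\Lambda\eta=\int\Lambda^*\ell\,d\eta$ for all $\eta$. It is a finite rational combination of the $h_{n,\gamma}$, so it is polygonal and can be computed from $\ell$.

\begin{definition}
A \textbf{test} is a finitely supported function $\ell:\Gamma\to\mathbb{Z}$ such that $\Lambda^*\ell\ge jf$ on $W$ for some $f\in F$ and some integer $j\ge0$.
\end{definition}

Inequalities between polygonal functions are decidable. We can therefore fix a computable enumeration $\ell_0,\ell_1,\dots$ of all tests, each given as a finite table.

\begin{lemma}
\label{lem:tests}
A nonnegative measure $\alpha$ concentrated on $\Gamma$ satisfies $\int\ell_m\,d\alpha\ge0$ for all $m$ if and only if $\alpha=\Lambda\eta'$ for some nonnegative measure $\eta'$ on $W$ with $\int f\,d\eta'\ge0$ for all $f\in F$.
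\end{lemma}

\begin{proof}
Such a measure $\Lambda\eta'$ passes every test by definition. Conversely, suppose $\alpha$ passes every test. Clearing denominators, we have $\int\ell\,d\alpha\ge0$ for every finitely supported rational $\ell$ such that $\Lambda^*\ell\ge0$ or $\Lambda^*\ell\ge f$ for some $f\in F$.

Extend each polygonal $\psi$ on $W$ by a constant to $[\frac13,1]$. Define $\ell_{n,\psi}(4^{-n}\gamma)=8^n\psi(\gamma)$ for $\gamma\in\Gamma_n$, and let $\ell_{n,\psi}$ vanish elsewhere. Then
\[
\Lambda^*\ell_{n,\psi}=\Lambda_n^*\psi,\qquad\int\ell_{n,\psi}\,d\alpha=\int\psi\,d\alpha_n,
\]
where $\alpha_n$ is the nonnegative measure on $W$ obtained by restricting $8^n\alpha$ to the $n$th window and applying the map $\max(4^nx,\frac12)$. Since $\Lambda^*(\ell_{n,1}-\ell_{0,1})=0$, all the $\alpha_n$ have the same mass. Let $\eta'$ be the limit of a convergent subsequence.

Let $\epsilon>0$ be rational. For $f\in F$ and large $n$, \eqref{eq:round} gives $\Lambda^*\ell_{n,f+\epsilon}\ge f$. Hence $\int(f+\epsilon)\,d\eta'\ge0$. For a finitely supported rational $\ell$, put $\psi=\Lambda^*\ell$. For large $n$ we have $\Lambda^*\ell_{n,\psi-\epsilon}\le\Lambda^*\ell\le\Lambda^*\ell_{n,\psi+\epsilon}$, and therefore
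\[
\int(\psi-\epsilon)\,d\eta'\le\int\ell\,d\alpha\le\int(\psi+\epsilon)\,d\eta'.
\]
Letting $\epsilon\to0$ gives $\int f\,d\eta'\ge0$ and $\int\ell\,d\alpha=\int\ell\,d\Lambda\eta'$. Taking $\ell$ to be the indicator of a point shows that $\alpha=\Lambda\eta'$.
\end{proof}

\subsection{Running the tests on a counter machine}

A \textbf{counter machine} has $d$ counters with values in $\Nm$, finitely many states, and finitely many transitions $(q,A,v,q')$. Here $A\subseteq\{1,\dots,d\}$ and $v\in\{-1,0,1\}^d$, with $v_i\ge0$ for $i\notin A$. The transition is available in state $q$ when $A$ is exactly the set of nonzero counters. It adds $v$ to the counters and moves to state $q'$. Several transitions may be available at once, and a \emph{run} is a finite sequence of successive available transitions. Deterministic machines of this kind compute all computable functions \cite{minsky}.

Our equations will multiply the mass by a small constant at every step of a run. To keep this from distorting the tests, we arrange that all runs belonging to one test have the same length. Write $\ell^\pm=\max(\pm\ell,0)$.

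\begin{lemma}
\label{lem:machine}
There are a counter machine, with a state $q_0$ that no transition enters and states $q_+,q_-$ that no transition leaves, and integers $L_0,L_1,\dots$ with the following property. Start in state $q_0$ with counters $(a,b,0,\dots,0)$. Every run which reaches $q_+$ or $q_-$ ends with counters $(m,0,\dots,0)$ for some $m$, and then has length $L_m$. The number of runs which reach $q_\pm$ with counters $(m,0,\dots,0)$ is $\ell_m^\pm(2^{-a}3^{-b})$.
\end{lemma}

\begin{proof}
Consider first an auxiliary machine with input $(a,b,m)$. It deterministically computes the absolute value $j$ of $\ell_m(2^{-a}3^{-b})$ and keeps the sign in its state. It then enters a loop with two transitions, both of which decrement $j$: one stays in the loop and the other leaves it. Neither is available when $j=0$, so there are exactly $|\ell_m(2^{-a}3^{-b})|$ ways to leave. After leaving, the machine deterministically sets its counters to $(m,0,\dots,0)$ and accepts, still remembering the sign.

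Given $m$, we can list the finitely many pairs $(a,b)$ which have accepting runs, and find all these runs. So their lengths are bounded by a computable function $D(m)$.

The required machine chooses $m$ by repeatedly incrementing a counter, with one run for each $m$. It computes $D(m)$ into a new counter, the clock, and clears its workspace. Up to this point it ignores the first two counters, so the number of steps depends only on $m$. It then runs the auxiliary machine, decrementing the clock at each step. After acceptance it keeps decrementing the clock until it is zero, and enters $q_+$ or $q_-$ according to the sign. These last two phases together take $D(m)$ steps plus a constant.
\end{proof}

Fix this machine. Let $p_1=2,p_2=3,\dots,p_d$ be the first $d$ primes, and represent a vector $z\in\Nm^d$ of counter values by the point $p^{-z}=\prod_ip_i^{-z_i}$ of $(0,1]$. Let $X_A$ be the set of points which represent vectors whose set of nonzero entries is $A$. The sets $X_A$ are disjoint by unique factorization. Put $\kappa=1/(2n_0p_1\cdots p_d)$, where $n_0$ is the number of transitions.

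\subsection{The system}

The unknowns are the measures
\[
\sigma,\quad\zeta,\quad\tau,\quad\rho_A,\quad\lambda_{q,A},\quad\lambda'_{q,A},\quad\chi,\quad g,\quad\chi',
\]
where $q$ ranges over the states and $A$ over the subsets of $\{1,\dots,d\}$. For $q=q_0$ we include only the sets $A\subseteq\{1,2\}$, and read the other $\lambda_{q_0,A}$ as zero. We abbreviate $\lambda_q=\sum_A\lambda_{q,A}$ and $\alpha=\lambda_{q_0}$. The system $\mathcal E_t$ consists of the following homogeneous linear equations, in which $M$ is a constant to be chosen:
\begin{align}
&|\zeta|=|\sigma|,\qquad\int(x-t)\,d\zeta=0,\qquad\int x(x-t)\,d\zeta=0,\tag{E1}\\
&\tau=\eta(\sigma,\zeta)+\tfrac18(x/4)_*\tau,\tag{E2}\\
&\rho_\emptyset=48|\sigma|\delta_1,\qquad\rho_A=p_i^{-1}(x/p_i)_*(\rho_A+\rho_{A\setminus\{i\}})\quad(A\ne\emptyset,\ i=\max A),\tag{E3}\\
&\lambda_{q,A}+\lambda'_{q,A}=\rho_A,\tag{E4}\\
&\lambda_{q'}=\kappa\sum_{\text{transitions }(q,A,v,q')}(p^{-v}x)_*\lambda_{q,A}\qquad(q'\ne q_0),\tag{E5}\\
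&\lambda_{q_+}=\lambda_{q_-}+\chi,\tag{E6}\\
&\int x^n\,d(\tau-\alpha)=\int nx^{n-1}\,dg\qquad(n\ge0),\tag{E7}\\
&\chi'=|\chi'|\delta_0,\qquad\text{the masses of all unknowns sum to }M|\sigma|.\tag{E8}
\end{align}
Condition (E7) is the single distributional equation $g'=\alpha-\tau$. By a \textbf{solution} we mean a solution in nonnegative measures on $[0,1]$.

\begin{theorem}
\label{thm:system}
There is a positive integer $M$ such that, for all $t\in\Can$ and $\sigma\in\Delta$, the measure $\sigma$ extends to a solution of $\mathcal E_t$ if and only if $\sigma\in S_t$. The extension is unique, and its component $\rho_{\{1\}}$ has infinite support.
\end{theorem}

\begin{proof}
Consider a solution with $|\sigma|=1$. By (E1), $\int(x-t)^2d\zeta=0$, so $\zeta=\delta_t$. Write $\eta=\eta(\sigma,\delta_t)$, a measure of mass $4$. The recursions in (E2) and (E3) are contractions in total variation, and their unique solutions are
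\begin{equation}
\label{eq:taurho}
\tau=\Theta\eta,\qquad\rho_A=48\sum_{x\in X_A}x\,\delta_x .
\end{equation}
By (E4) and nonnegativity, $\lambda_{q,A}$ is concentrated on $X_A$. It is therefore the restriction of $\lambda_q$ to $X_A$. In particular, $\alpha$ is concentrated on $\Gamma$.

Regard $\lambda=(\lambda_q)$ as a measure on the configurations of the machine, with $\alpha$ sitting in state $q_0$. Then (E5) reads $\lambda=\alpha+\Tm\lambda$, where $\Tm$ sends $\kappa$ times the mass of a configuration along each available transition. The operator $\Tm$ has norm at most $\frac12$, so
\begin{equation}
\label{eq:flow}
\lambda=\sum_{n\ge0}\Tm^n\alpha .
\end{equation}
This is a sum over runs, each weighted by $\kappa$ to the power of its length. Lemma \ref{lem:machine} gives
\begin{equation}
\label{eq:output}
\lambda_{q_+}-\lambda_{q_-}=\sum_{m\ge0}\kappa^{L_m}\Bigl(\int\ell_m\,d\alpha\Bigr)\delta_{2^{-m}} .
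\end{equation}
By (E6), $\alpha$ passes every test. Hence $\alpha=\Lambda\eta'$ with $\eta'$ as in Lemma \ref{lem:tests}.

The case $n=0$ of (E7) gives $|\eta'|=|\eta|$. The first moments also agree, because $\pm(x-\frac34)\in F$. By (E7) and polynomial approximation, $\int\varphi\,d(\tau-\alpha)=\int\varphi'\,dg\ge0$ for every nondecreasing $\varphi$ of class $C^1$. By uniform approximation, $\int\varphi\,d(\tau-\alpha)\ge0$ for every continuous nondecreasing $\varphi$. Lemma \ref{lem:order} now gives $\eta'=\eta$, and Lemma \ref{lem:list} gives $\sigma\in S_t$.

This argument also determines every unknown from $\sigma$. We have found $\zeta$, $\tau$, $\rho_A$, and $\alpha=\Lambda\eta$. Formula \eqref{eq:flow} determines the $\lambda_{q,A}$, and then (E4), (E6), (E7), and (E8) determine $\lambda'_{q,A}$, $\chi$, $g$, and $\chi'$.

Conversely, let $\sigma\in S_t$. Put $\zeta=\delta_t$ and $\alpha=\Lambda\eta$, and define $\tau$, $\rho_A$, and $\lambda$ by \eqref{eq:taurho} and \eqref{eq:flow}. We must check that the four remaining kinds of unknowns are nonnegative. First,
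\[
\int x^{-1}d\alpha\le\sum_{n\ge0}8^{-n}\cdot3\cdot4^n\cdot|\eta|=24 .
\]
A transition multiplies $x^{-1}$ by at most $p_1\cdots p_d$, so an application of $\Tm$ reduces the integral of $x^{-1}$ by a factor of at least two. Thus $\sum_q\int x^{-1}d\lambda_q\le48$. It follows that $\lambda_q(\{x\})\le48x$, so $\lambda'_{q,A}=\rho_A-\lambda_{q,A}\ge0$.

Next, $\chi\ge0$ by \eqref{eq:output} and Lemmas \ref{lem:list} and \ref{lem:tests}. Let $g$ have density $\alpha([0,x])-\tau([0,x])$ on $[0,1]$. Integration by parts gives $\int\varphi\,d(\tau-\alpha)=\int\varphi'\,dg$ for all $\varphi$ of class $C^1$. This proves (E7), and together with Lemma \ref{lem:order} it shows that $g\ge0$.

Finally, the total mass of the measures defined so far is bounded by a constant independent of $t$ and $\sigma$, since $|g|\le|\alpha|=|\tau|=\frac{32}7$ and $\lambda_{q,A},\lambda'_{q,A},\chi\le\sum_B\rho_B$. Let $M$ be an integer exceeding this constant. Then $\chi'\ge0$.
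\end{proof}

\section{From Equations to Games}
\label{sec:games}

Rename the unknowns of $\mathcal E_t$ as $\xi_1=\sigma,\xi_2,\dots,\xi_k$. We now store all of them in one mixed strategy and make the equations into conditions for optimality.

\begin{examplecont}
The equation $2\mu=(\varphi_+)_*\mu+(\varphi_-)_*\mu$ acts on the whole of $\mu$. If we simply placed $\xi_1,\dots,\xi_k$ on disjoint subintervals, an equation involving only $\xi_1$ would call for a payoff which vanishes on the other subintervals. A rational function with this property is zero.
\end{examplecont}

\subsection{Storing many measures in one}

Let $T_j$ be the Chebyshev polynomials, defined by $T_j(\cos\theta)=\cos j\theta$. Put $N=2k+1$, $P=T_{2N}$, and $H(u)=(2u-1)^2$. For a probability measure $\mu$ on $[-1,1]$ define the signed measures
\begin{equation}
\label{eq:beta}
\beta_j=P_*(T_{2j}\mu)\quad(0\le j<N),\qquad\xi_j=H_*\beta_j\quad(1\le j\le k).
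\end{equation}
Only $\beta_0$ is automatically nonnegative. We will force each $\xi_j$ to be nonnegative by requiring $\beta_0$ to contain a copy of it.

Choose a nondegenerate closed interval $I\subset[-1,1]$ with rational endpoints such that $P$ is injective on $I$ and $P(I)\subset(-1,-\frac12)$. Let $\iota:[0,1]\to I$ be the increasing affine bijection, and put $\varphi_1=P\circ\iota$. Let $\varphi_2,\dots,\varphi_k$ be rational affine bijections from $[0,1]$ onto disjoint subintervals of $(-\frac12,0)$. The intervals $J_j=\varphi_j([0,1])$ are disjoint from each other and from $[0,1]$.

\begin{definition}
Let $O_t$ be the set of probability measures $\mu$ on $[-1,1]$ which are \emph{even}, that is, invariant under $x\mapsto-x$, and for which the measures \eqref{eq:beta} satisfy the equations $\mathcal E_t$ together with
\begin{align}
&\beta_j=(1-u)_*\beta_j\qquad(1\le j\le k),\tag{F1}\\
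&\beta_0=2\sum_{j=1}^k\beta_j+\sum_{j=1}^k(\varphi_j)_*\xi_j,\tag{F2}\\
&\beta_{N-j}=u\beta_j\qquad(1\le j\le k).\tag{F3}
\end{align}
Here $u$ denotes the coordinate on the range of $P$.
\end{definition}

\begin{proposition}
\label{prop:fold}
Let $t\in\Can$. Every $\mu\in O_t$ has infinite support and satisfies $\mu(I)=1/(6MN)$ and $\mu^I=3M\xi_1$. The map $\mu\mapsto\mu^I$ is an affine homeomorphism from $O_t$ onto $S_t$.
\end{proposition}

\begin{proof}
Let $\mu\in O_t$ and $1\le j\le k$. By (F1), $\beta_j$ is supported in $[-1,1]\cap[0,2]=[0,1]$, and hence so is $\xi_j$. Restricting (F2) to $J_j$ gives $(\varphi_j)_*\xi_j\ge0$, and so $\xi_j\ge0$. Thus $(\xi_j)$ is a solution of $\mathcal E_t$. Taking masses in (F2) gives $1=3\sum_j|\xi_j|=3M|\xi_1|$. By homogeneity and Theorem \ref{thm:system}, $3M\xi_1\in S_t$. One of the $\xi_j$ has infinite support, so the same holds for $\beta_0=P_*\mu$ and for $\mu$.

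The measure $\xi_1$ determines $\mu$. It determines all the $\xi_j$ by Theorem \ref{thm:system}. Since $H$ identifies exactly the points $u$ and $1-u$, condition (F1) shows that $\xi_j$ determines $\beta_j$. Then (F2) and (F3) determine the remaining $\beta_j$. We therefore know $\int T_{2j}P^n\,d\mu$ for all $0\le j<N$ and $n\ge0$. The polynomials $T_{2j}P^n$ are even, and there is one of each even degree. So we know all even moments of $\mu$, and its odd moments vanish.

Now let $\sigma\in S_t$, and let $(\xi_j)$ be the solution with $3M\xi_1=\sigma$. For $1\le j\le k$, let $\beta_j$ be the nonnegative measure on $[0,1]$ which satisfies (F1) and $H_*\beta_j=\xi_j$. Define the probability measure $\beta_0$ by (F2). Then $\beta_j=b_j\beta_0$ for Borel functions $b_j\ge0$ which vanish on $[-1,0)$ and satisfy $2\sum_jb_j\le1$. For $u=\cos\theta$ with $\theta\in[0,\pi]$, put
\[
x_i(u)=\cos\frac{\theta+2\pi i}{2N}\quad(0\le i<2N),\qquad w(u,x)=1+2\sum_{j=1}^kb_j(u)T_{2j}(x),
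\]
and define
\[
\mu=\int\frac1{2N}\sum_{i=0}^{2N-1}w(u,x_i(u))\,\delta_{x_i(u)}\,d\beta_0(u).
\]
This measure is nonnegative because $|T_{2j}|\le1$, and it is even because $x_{i+N}=-x_i$. Note that $P(x_i(u))=u$.

For $0\le l<2N$, the average over $i$ of $T_{2l}(x_i)=\cos(l(\theta+2\pi i)/N)$ is $1$ if $l=0$, is $u$ if $l=N$, and is $0$ otherwise. Using $2T_{2j}T_{2l}=T_{2(j+l)}+T_{2|j-l|}$, we obtain
\[
\frac1{2N}\sum_iw(u,x_i)T_{2l}(x_i)=
\begin{cases}
1&\text{if }l=0,\\
b_l(u)&\text{if }1\le l\le k,\\
u\,b_{N-l}(u)&\text{if }k<l<N.
\end{cases}
\]
Hence \eqref{eq:beta}, applied to $\mu$, returns the chosen $\beta_0,\dots,\beta_k$, and (F3) holds. So $\mu\in O_t$.

It remains to restrict $\mu$ to $I$. If $u\notin J_1=P(I)$, no $x_i(u)$ lies in $I$. If $u\in J_1$, then $w(u,\cdot)=1$, the $x_i(u)$ are the $2N$ distinct roots of $P-u$, and exactly one of them lies in $I$. The restriction of $\beta_0$ to $J_1$ is $P_*\iota_*\xi_1$, so the restriction of $\mu$ to $I$ is $\frac1{2N}\iota_*\xi_1$. This gives the formulas for $\mu(I)$ and $\mu^I$. By the uniqueness proved above, they hold for every element of $O_t$.

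Finally, $O_t$ is compact, since it is defined by moment conditions, and $\mu\mapsto3M\xi_1$ is linear and continuous. Being a bijection onto $S_t$, it is a homeomorphism.
\end{proof}

\subsection{Proof of the universality theorem}

\begin{lemma}
\label{lem:series}
There are even polynomials $a_n,a'_n\in\Qm[x]$ for $n\ge0$, with $a'_n=0$ for $n\ge2$, which have the following properties.
\begin{itemize}
\item[(a)] An even probability measure $\mu$ on $[-1,1]$ lies in $O_t$ if and only if $\int(a_n+ta'_n)\,d\mu=0$ for all $n$.
\item[(b)] The series $G(x,z)=\sum_na_n(x)z^n$ converges absolutely and uniformly on $[-1,1]^2$. Its sum is a rational function over $\Qm$ whose denominator has no zero there.
\end{itemize}
\end{lemma}

\begin{proof}
For every polynomial $f$ we have
\[
\int f\,d\beta_j=\int T_{2j}\cdot(f\circ P)\,d\mu,\qquad\int f\,d\xi_j=\int T_{2j}\cdot(f\circ H\circ P)\,d\mu .
\]
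The parameter $t$ occurs only in the last two equations of (E1). These supply the conditions with indices $0$ and $1$.

Write each other scalar equation as an equation between multiples of $\delta_0$, and note that $|\xi|\delta_x$ is the image of $\xi$ under a constant map. By comparing moments, each remaining equation becomes a sequence of conditions $\int a_{e,n}\,d\mu=0$, $n\ge0$. Here $e=0,\dots,E-1$ numbers the equations, and $a_{e,n}$ is a finite sum of terms $r\varphi^n$ or $r\,n\varphi^{n-1}$, with even polynomials $r,\varphi\in\Qm[x]$ which do not depend on $n$.

Choose a rational $\epsilon>0$ such that $\epsilon|\varphi|\le\frac12$ on $[-1,1]$ for each of the finitely many $\varphi$, and put $a_{2+e+En}=\epsilon^na_{e,n}$. This gives (a). Part (b) follows from
\[
\sum_n\epsilon^n\varphi^nz^{En}=\frac1{1-\epsilon\varphi z^E},\qquad
\sum_n\epsilon^nn\varphi^{n-1}z^{En}=\frac{\epsilon z^E}{(1-\epsilon\varphi z^E)^2}.\qedhere
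\]
\end{proof}

We can now write down the game:
\[
R(x,y)=y\,G(x,y^4)-x\,G(y,x^4)+\frac{x^3y^7-x^7y^3}{2-x^8y^8},\qquad
Q(x,y)=a'_0(x)\,y+a'_1(x)\,y^5 .
\]

\begin{lemma}
\label{lem:equalizer}
If $\mu\in O_s$, then $K_{s,t}(\mu,\cdot)\equiv0$. If $\mu$ is a mixed strategy and $K_{s,t}(\mu,\cdot)$ is constant, then $\mu\in O_s$. The same statements hold for $O_t$ and $K_{s,t}(\cdot,\nu)$.
\end{lemma}

\begin{proof}
Expanding the payoff gives
\begin{align*}
K_{s,t}(x,y)={}&\sum_n(a_n+sa'_n)(x)\,y^{4n+1}-\sum_n(a_n+ta'_n)(y)\,x^{4n+1}\\
&+\sum_n2^{-n-1}\bigl(x^{8n+3}y^{8n+7}-x^{8n+7}y^{8n+3}\bigr).
\end{align*}
If $\mu\in O_s$, the first sum integrates to zero by Lemma \ref{lem:series}, and the other two do so because they are odd in $x$.

If $K_{s,t}(\mu,\cdot)$ is constant, its odd part vanishes. That part comes from the first and third sums, in which the exponents $4n+1$, $8n+3$, and $8n+7$ of $y$ are all distinct. So $\int(a_n+sa'_n)\,d\mu=0$ and $\int x^{4n+3}\,d\mu=0$ for all $n$. Put $\mu'=\mu-(-x)_*\mu$. The even measure $x^3\mu'$ annihilates the polynomials in $x^4$, which are dense among even continuous functions. Hence $x^3\mu'=0$. As $\mu'$ has no atom at $0$, it vanishes. Thus $\mu$ is even, and $\mu\in O_s$.

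The last claim follows from $K_{s,t}(x,y)=-K_{t,s}(y,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $K=K_{s,t}$. Since $S_t\neq\emptyset$, there is some $\nu_0\in O_t$. It has infinite support and $K(\cdot,\nu_0)\equiv0$, so $\val K\le0$.

We claim that the strategies with which player $1$ guarantees zero are exactly those in $O_s$. Elements of $O_s$ do guarantee zero. Conversely, suppose $K(\mu,\cdot)\ge0$. Since $K(\mu,\nu_0)=0$, this function vanishes on the support of $\nu_0$. By Proposition \ref{prop:standard}(b) it is constant, so $\mu\in O_s$ by Lemma \ref{lem:equalizer}.

If $S_s\ne\emptyset$, it follows that the value is zero and that $O_s$ is the set of optimal strategies of player $1$. Exchanging the players shows that $O_t$ is the set of optimal strategies of player $2$. Proposition \ref{prop:fold} now gives (a) with $c=1/(6MN)$, and \eqref{eq:moments} with $\pi_0=3MT_2$ and $\pi_1=H\circ P$.

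If $S_s=\emptyset$, no strategy guarantees zero, so $\val K<0$. Let $\mu$ and $\nu$ be optimal. Since $O_s$ is empty, $K(\mu,\cdot)$ is not constant, and Proposition \ref{prop:standard} shows that $\nu$ has finite support. Therefore $\nu\notin O_t$. So $K(\cdot,\nu)$ is not constant either, and $\mu$ has finite support. This proves (b).
\end{proof}

\subsection{Piecewise affine payoffs}

The same system can be enforced with maxima in place of division. Finitely supported equilibria of piecewise affine games were studied by Kroupa and Majer \cite{km}.

\begin{theorem}
\label{thm:pl}
There are a continuous function $U(x,y,t)$ on $[-1,1]^2\times[0,1]$, affine with rational coefficients on each of finitely many rational polytopes, and a closed rational interval $I'$ with the following property. For $t\in\Can$, the game $U(\cdot,\cdot,t)$ has value zero if $S_t\ne\emptyset$, and negative value otherwise. In the first case, $\mu\mapsto\mu^{I'}$ is an affine homeomorphism from the optimal strategies of player $1$ onto $S_t$.
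\end{theorem}

\begin{proof}
Write $z_+=\max(z,0)$ and $r_y(x)=(x-y)_+-(x-\frac98y)_+$. Modify $\mathcal E_t$ as follows. Replace (E1) by $\zeta=|\sigma|\delta_t$, delete $g$, and replace (E7) by
\[
|\tau|=|\alpha|,\qquad\int r_y\,d(\tau-\alpha)\ge0\quad(0\le y\le1).
\]
Theorem \ref{thm:system} remains true provided the nondecreasing functions $r_y$ suffice to force $\eta=\eta'$ in Lemma \ref{lem:order}. For $y\in[\frac13,1]$, the function $r_{y/4^n}$ is constant on every window except the $n$th. As in that lemma, we obtain $\int r_y\,d(\eta-\eta')\ge0$. For all other $y>0$ this integral is zero, because $r_y$ is constant on $W$. By scaling, $\int_0^\infty r_y(x)\,dy/y$ is a constant multiple of $x$. The first moments of $\eta$ and $\eta'$ agree, so $\int r_y\,d(\eta-\eta')=0$ for all $y>0$. Thus $\Phi(y)=\int(x-y)_+\,d(\eta-\eta')$ satisfies $\Phi(y)=\Phi(\frac98y)$. It vanishes for $y\ge1$, hence for all $y>0$, and $\eta-\eta'=\Phi''=0$.

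Each equation of the modified system asserts the vanishing of a linear combination of affine images of the $\xi_j$. All these images lie in a fixed interval $(-D,D)$ with $D$ an integer. A measure supported there vanishes exactly when both functions $\pm(x-y)_+$ have nonnegative integral for every $y\in[-D,D]$. After rescaling $y$, the system is therefore a finite list, indexed by $e$, of conditions
\[
\sum_j\int U_{j,e}(x,y,t)\,d\xi_j(x)\ge0\qquad(0\le y\le1),
\]
with $U_{j,e}$ continuous and piecewise affine. Add one condition in which all $U_{j,e}$ are zero. Let player $1$ choose $(j,x)$, let player $2$ choose $(e,y)$, and let the payoff be $V=U_{j,e}(x,y,t)$. The value is at most zero, and the strategies guaranteeing zero are the solutions of total mass one. For these, $|\xi_1|=1/M$.

It remains to make the strategy sets connected. For each player, place the copies of $[0,1]$ on a line with gaps of length $2$, and let $\hat x$ or $\hat y$ denote a nearest point in a copy. Choose an integer $B>\max|V|$ and extend the payoff in two steps:
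\[
V_1(x,y)=\min\{B,\,V(x,\hat y)+2B|y-\hat y|\},\qquad
V_2(x,y)=\max\{-B,\,V_1(\hat x,y)-2B|x-\hat x|\}.
\]
At the midpoint of a gap these formulas give $B$ and $-B$, respectively, for either choice of nearest point. So $V_2$ is continuous and piecewise affine. A new strategy $y$ is weakly dominated by $\hat y$, and a new strategy $x$ is strictly dominated by $\hat x$. Hence the value and the optimal strategies of player $1$ are unchanged. Rescale both strategy intervals to $[-1,1]$, and let $I'$ be the copy which carries $\xi_1$.
\end{proof}

\section{Computation of Values and Optimal Strategies}
\label{sec:comp}

For rational $s$ and $t$, the payoff $K_{s,t}$ is a quotient of integer polynomials of bounded degree. It is Lipschitz, so its value can be approximated, and $\epsilon$-equilibria can be found, by solving the matrix game on a fine grid as in \cite{sop}. We now show that the corresponding exact problems are unsolvable.

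\subsection{Deciding properties of the solution}

\begin{theorem}
\label{thm:undec}
For each of the following properties, there is no algorithm which decides it for a given rational number $s$.
\begin{itemize}
\item[(a)] The game $R+sQ$ has value zero.
\item[(b)] The game $R+sQ$ has a finitely supported Nash equilibrium.
\item[(c)] The symmetric game $K_{s,s}$ has a unique Nash equilibrium.
\item[(d)] The piecewise affine game $U(\cdot,\cdot,s)$, where $s\in[0,1]$, has value zero.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $R+sQ=K_{s,0}$ and $S_0\ne\emptyset$. Given a Turing machine, compute the index $e$ of a program which simulates it and prints the constant function $-1$ if it halts. Let $s=t_e$. Then $S_s$ is empty if the machine halts and equals $\Delta$ otherwise. By Theorems \ref{thm:main} and \ref{thm:pl}, properties (a) and (d) hold exactly when the machine does not halt, and (b) holds exactly when it does.

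For (c), print the function $-x$ in place of $-1$. Then $S_s$ is $\{\delta_0\}$ if the machine halts and $\Delta$ otherwise.
\end{proof}

In a polynomial game the degree bounds the number of pure strategies needed in equilibrium. For rational games there is no such bound even when this number is finite, and even if the bound may depend computably on the coefficients.

\begin{corollary}
There is no computable function $b:\Qm\to\Nm$ such that, whenever $R+sQ$ has a finitely supported Nash equilibrium, it has one in which each player uses at most $b(s)$ pure strategies.
\end{corollary}

\begin{proof}
For a given bound, the existence of such an equilibrium is a first-order sentence about the real field. It is decidable by Tarski's theorem \cite{tarski}. So $b$ would allow us to decide property (b) of Theorem \ref{thm:undec}.
\end{proof}

Recall that in an o-minimal structure every definable subset of the line is a finite union of points and intervals.

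\begin{corollary}
The function $s\mapsto\val(R+sQ)$ is not definable in any o-minimal structure on the real field.
\end{corollary}

\begin{proof}
By the proof of Theorem \ref{thm:undec}, the set of $e$ with $\val(R+t_eQ)=0$ is undecidable, so it is neither finite nor cofinite. The sequence $t_e$ is decreasing. Hence the zero set of the function has infinitely many components.
\end{proof}

This answers the question of \cite{bgv} mentioned in the introduction. Take a stochastic game with two states, stage payoff $R$, and transition probabilities $\frac12\pm\epsilon Q$ for a small $\epsilon>0$. Each component of its Shapley operator takes the value $\val(R+2\epsilon fQ)$ at the continuation payoff $(f,-f)$. This operator is therefore not definable in any o-minimal structure.

\subsection{Computing optimal strategies}

Being close to an equilibrium is a stronger requirement than being an $\epsilon$-equilibrium, a distinction studied for finite games by Etessami and Yannakakis \cite{ey}. For rational games it separates the unsolvable from the solvable. We measure closeness by the Wasserstein distance, the largest difference between the integrals of a $1$-Lipschitz function.

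\begin{theorem}
\mbox{}
\begin{itemize}
\item[(a)] There is a rational number $s$ such that the symmetric game $K_{s,s}$ has no computable optimal strategy.
\item[(b)] There is a constant $\delta>0$ such that no algorithm, given a rational $s$, always returns a strategy with finitely many rational atoms and weights which lies within distance $\delta$ of an optimal strategy of $K_{s,s}$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix disjoint computably enumerable sets $Z_0,Z_1\subset\Nm$ such that no decidable set contains $Z_1$ and is disjoint from $Z_0$ \cite{rogers}.

(a) Let $f_0,f_1,\dots$ be a computable sequence of polygonal functions such that $f_n$ vanishes outside $(2^{-n-1},2^{-n})$ and takes both values $1$ and $-1$. Let program $e$ print $f_n-2^{-n-1}$ for each $n\in Z_1$ and $-f_n-2^{-n-1}$ for each $n\in Z_0$, and put $s=t_e$. The set $S_s$ is nonempty: for each $n$, place mass $2^{-n-1}$ at a point where $f_n=1$ if $n\in Z_1$, and at a point where $f_n=-1$ otherwise.

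Suppose an optimal strategy $\mu$ were computable. By \eqref{eq:moments}, $\mu^I\in S_s$ would be computable too. We could then compute a rational approximation to $\int f_n\,d\mu^I$ with error less than $2^{-n-1}$. It would be positive for $n\in Z_1$ and negative for $n\in Z_0$, a contradiction.

(b) Let $L>0$ be a Lipschitz constant of $\pi_0\pi_1$ on $[-1,1]$, and put $\delta=1/(3L)$. Given $n$, compute the index $e$ of a program which prints $-x$ if $n$ appears in $Z_0$, and prints $x-1$ if $n$ appears in $Z_1$. For $s=t_e$, the set $S_s$ is $\{\delta_0\}$ in the first case and $\{\delta_1\}$ in the second. By \eqref{eq:moments}, $\int\pi_0\pi_1\,d\mu$ is then $0$ or $1$, respectively, for every optimal $\mu$. Integrating $\pi_0\pi_1$ against the output of the algorithm and comparing with $\frac12$ would separate $Z_0$ from $Z_1$.
\end{proof}

\section{Conclusions}

Gross's example showed that the finite support theorem for polynomial games does not extend to rational payoffs. We have shown that nothing can replace it: on a subinterval, the optimal strategies of rational games of bounded degree are arbitrary, and their basic properties are undecidable. The perturbation $Q$ is a sum of two products, so on its own it is a separable game of rank at most two for each player in the sense of \cite{sop}. Adding multiples of it to one fixed rational game is enough to express the halting problem.

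The construction is effective, but the degree of $R$ is very large and we have not calculated it. It would be interesting to find the smallest degree at which undecidability begins, and to identify denominators for which the value problem is decidable. Our theorem also prescribes an optimal strategy only on the interval $I$, while the rest of its mass holds the auxiliary measures. We leave open which measures can be the entire unique optimal strategy of a rational game, and which real numbers are values of rational games with integer coefficients.

\end{document}
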